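\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{natbib}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\norm}[1]{\Vert#1\Vert}
\newcommand{\Eb}{\mathbb E}
\newcommand{\Pb}{\mathbb P}
\newcommand{\Bb}{\mathbb B}
\newcommand{\Ub}{\mathbb U}
\newcommand{\Real}{\mathbb R}
\newcommand{\Dc}{\mathcal D}
\newcommand{\Ec}{\mathcal E}
\newcommand{\Sc}{\mathcal S}
\newcommand{\dk}{\mathfrak d}
\newcommand{\bs}{\mathsf b}
\newcommand{\vs}{\mathsf v}
\newcommand{\Rs}{\mathsf R}
\newcommand{\ind}{\mathbf 1}
\newcommand{\op}{{\rm op}}
\newcommand{\BE}{{\rm BE}_n}
\newcommand{\Var}{{\rm Var}}

\title{Short Proofs of Sharp Debiasing Bounds for Smooth Functionals}
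\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chang and Kuchibhotla (2026) proved moment and Berry--Esseen bounds for a cross-fitted estimator of a smooth functional of a Banach-valued mean. They also treated precision matrices and projection parameters in dimension $d\log^2(en)=o(n)$. This paper gives short, self-contained proofs of these results. Given the pilot, the estimator is the unbiased $U$-statistic of a Taylor polynomial, and we bound the derivatives of that polynomial directly. In the matrix problems, a triangle inequality taken before squaring removes the graph-based moment calculations entirely. The argument also saves a logarithm: $d\log(en)=o(n)$ is enough.
\end{abstract}

\section{Introduction}

Let $W$ be a random element of a separable Banach space $(\Bb,\norm\cdot)$, with law $P$ and mean $\theta$. Let $f$ be a smooth real function on an open set $\Theta\ni\theta$. In high dimension, the bias of a plug-in estimate of $f(\theta)$ can exceed $n^{-1/2}$. \citet{CK}, cited below as CK, remove this bias by adding $U$-statistic corrections to a pilot computed on an independent half of the sample.

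Their main results are the bounds for $m$-smooth functionals (their Theorems 2.1 and 2.3) and for Gevrey functionals (3.1 and 3.2). They also include the bounds for precision matrix and regression functionals (4.1 and 4.4, with Corollaries 4.2 and 4.6). We prove all of these for the same debiasing construction.

\subsection{Related Works}

Unbiased estimation of polynomials and orthogonal expansions of $U$-statistics go back to \citet{Halmos} and \citet{Hoeffding}. Viewing Taylor debiasing as unbiased estimation of a Taylor polynomial is also an old idea. \citet{KL} explain it, trace it to Ibragimov, Nemirovskii and Khasminskii, and use the multilinear inequality \eqref{eq:multi} below. \citet{ZLZ} obtained a degenerate expansion with Riemann--Liouville remainders, and wrote the corrections as averages under sampling without replacement. CK's analysis starts from an extension of their expansion.

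For inverse Gram matrices, $U$-statistic versions of the Neumann series appear as higher-order influence function estimators in \citet{Robins} and \citet{LMNR}, the latter using Hoeffding's decomposition. \citet{LLGL} remove the sample split for bounded data and $d\lesssim n/\log^3n$, using enumerative and graph-theoretic tools. \citet{KV} bound the variances of related matrix $U$-statistics under fourth moments by integrating out one observation at a time. We use that step as well. Our pilot is a uniform median-of-means estimator, in the manner of \citet{LM} and \citet{MZ}.

\subsection{Contributions}

The proofs differ from those of CK in three places.
\begin{enumerate}
\item \emph{No remainder expansion.} On polynomials, the correction formula does not depend on the point of expansion. This gives the conditional mean and variance at once. For finite smoothness the result is a shorter form of CK's orthogonality argument.
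\item \emph{No comparison with $f$ beyond first order.} For Gevrey and matrix functionals, CK split every derivative of the Taylor polynomial into a derivative of $f$ and a remainder, and estimate both. We bound it in one step, using
\begin{equation}\label{eq:negbin}
\sum_{j\ge0}\binom{k+j}{k}t^j=(1-t)^{-k-1},\qquad 0\le t<1.
\end{equation}
\item \emph{No graphs.} The matrix kernels are sums of products over orderings of the observations. CK square these sums. They must then bound the correlation of two differently ordered products, which takes several inductions over graphs. We apply Minkowski's inequality first. Each observation then occurs only once in a product, and the three-line Lemma~\ref{lem:chain} suffices. One calculation covers both applications.
\end{enumerate}

A few of CK's printed statements need a hypothesis or a term that their own proofs use. Remarks~\ref{rem:d}, \ref{rem:reg} and \ref{rem:clt} list these. Otherwise our statements imply theirs. We do not revisit their permutation-randomized algorithm or their corollaries for sample-moment pilots.

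\subsection{Notation and Preliminaries}

We observe $N=2n$ independent copies $W_i$ of $W$, with average $\bar W_N$, and put $\xi_i=W_i-\theta$. The weak and strong variances are
\[
\nu=\sup_{\norm u_*\le1}\Eb\langle\xi_1,u\rangle^2,\qquad V=\Eb\norm{\xi_1}^2<\infty,
\]
so $\nu\le V$. For a bounded $k$-linear form $T$, let $\norm T_{\rm S}$ be its operator norm, and let $\norm T_P=\norm{T[\xi_1,\dots,\xi_k]}_{L_2}$. Conditioning on $\xi_2,\dots,\xi_k$ shows that
\begin{equation}\label{eq:multi}
\norm T_P^2\le\norm T_{\rm S}^2\,\nu V^{k-1}.
\end{equation}
We write $\Dc^k$ for Fr\'echet derivatives, $(n)_k=n(n-1)\cdots(n-k+1)$, and $|\cdot|$ for the Euclidean norm. Balls $B(\theta,r)$ are closed. The letter $C$ and the sign $\lesssim$ refer to universal constants, unless a subscript is shown.

Let $Y=\Dc f(\theta)[\xi_1]$, $\sigma_f^2=\Eb Y^2$ and $\mu_{3,f}=\Eb|Y|^3$. Statements about normal approximation assume $\sigma_f>0$. Let $\Delta_n$ be the Kolmogorov distance from the law of $\sqrt N\,\Dc f(\theta)[\bar W_N-\theta]/\sigma_f$ to $\mathcal N(0,1)$. We use the classical Berry--Esseen inequality \citep[Chapter V]{Petrov}:
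\begin{equation}\label{eq:BE}
\Delta_n\le C\,\frac{\Eb|Y|^t}{\sigma_f^t\,n^{t/2-1}},\qquad 2\le t\le3.
\end{equation}

\subsection{Problem Setup and Methods}

Split the data into $\Sc_1=(W_1,\dots,W_n)$ and $\Sc_2=(W_{n+1},\dots,W_{2n})$, and fix an order $0\le s\le n$. For a function $g$ with $s$ derivatives at $x$, set
\[
\Ub_xg=\sum_{I\subseteq\{1,\dots,n\},\ |I|\le s}\frac{\Dc^{|I|}g(x)[W_i-x:i\in I]}{(n)_{|I|}}.
\]
The empty set contributes $g(x)$. Let $\hat\theta_{\Sc_1}$ and $\hat\theta_{\Sc_2}$ be pilots computed from the two halves, each distributed as $\hat\theta_n$. CK's estimator is
\[
\widehat f_s=\tfrac12\big\{\widehat f_s(\Sc_1,\Sc_2)+\widehat f_s(\Sc_2,\Sc_1)\big\},\qquad
\widehat f_s(\Sc_1,\Sc_2)=\Ub_{\hat\theta_{\Sc_2}}f,
\]
where the second term exchanges the halves. It may be defined arbitrarily when a pilot leaves the domain of $f$. We study
\[
\Rs=\widehat f_s-f(\theta)-\Dc f(\theta)[\bar W_N-\theta]
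\]
and the Kolmogorov distance $\BE$ from the law of $\sqrt N(\widehat f_s-f(\theta))/\sigma_f$ to $\mathcal N(0,1)$.

\begin{proposition}\label{prop:U}
If $p$ is a continuous polynomial of degree at most $s$, then $\Ub p:=\Ub_xp$ does not depend on $x$. Its mean is $p(\theta)$, and
\begin{equation}\label{eq:var}
[p]_n^2:=n\Var(\Ub p)=\sum_{k=1}^s\frac{\norm{\Dc^kp(\theta)}_P^2}{k!\,(n-1)_{k-1}}.
\end{equation}
In particular, $[\,\cdot\,]_n$ is a seminorm.
\end{proposition}

Let $p_x$ be the Taylor polynomial of $f$ at $x$ of degree $s\ge1$, and let $\ell(y)=f(\theta)+\Dc f(\theta)[y-\theta]$. Every result in the paper reduces to bounds on two deterministic quantities,
\[
\bs(x)=|p_x(\theta)-f(\theta)|,\qquad \vs(x)=[p_x-\ell]_n.
\]

\begin{proposition}\label{prop:transfer}
We have $\norm\Rs_{L_2}\le\norm{\bs(\hat\theta_n)}_{L_2}+n^{-1/2}\norm{\vs(\hat\theta_n)}_{L_2}$. Next, suppose that $\bs\le\bar\bs$ and $\vs\le\bar\vs$ on a measurable set $\mathcal A$ with $\Pb(\hat\theta_n\notin\mathcal A)\le\delta$. If $\Ec$ is the event that both pilots lie in $\mathcal A$, then
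\[
\norm{\Rs\ind_\Ec}_{L_2}\le\bar\bs+\frac{\bar\vs}{\sqrt n},\qquad
\BE\le\Delta_n+\frac{\sqrt n\,\bar\bs}{\sigma_f}+3\Big(\frac{\bar\vs}{\sigma_f}\Big)^{2/3}+2\delta.
\]
\end{proposition}

\section{Results for \texorpdfstring{$m$}{m}-Smooth Functionals}

Write $m=s+\rho$ with $s=\lceil m\rceil-1$. Let $\norm{\Dc^sf}_{{\rm Lip}_\rho(U)}$ be the $\rho$-H\"older constant of $\Dc^sf$ on $U$, measured in $\norm\cdot_{\rm S}$.

\subsection{Moment Bounds}

As in any Taylor expansion about the pilot, the segment from $\hat\theta_n$ to $\theta$ is understood to lie in $\Theta$.

\begin{theorem}\label{thm:m1}
Let $L=\norm{\Dc^sf}_{{\rm Lip}_\rho(\Theta)}$ and $\hat r=\norm{\hat\theta_n-\theta}$. If $s\ge1$, then
\[
\norm\Rs_{L_2}\le L\,\Eb^{1/2}[\hat r^{2m}]
+\sqrt{\frac\nu n}\sum_{k=2}^s\norm{\Dc^kf(\theta)}_{\rm S}\Big(\frac Vn\Big)^{\frac{k-1}2}
+L\sqrt{\frac{e\nu}n}\,\Eb^{1/2}\Big[\Big(\hat r^2\vee\frac Vn\Big)^{m-1}\Big].
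\]
The same bound holds for $\norm{\widehat f_s-f(\theta)}_{L_2}$ if the sum starts at $k=1$. If $s=0$, then $\norm{\widehat f_s-f(\theta)}_{L_2}\le L\,\Eb^{1/2}[\hat r^{2m}]$.
\end{theorem}

These are the two inequalities of CK's Theorem 2.1, with constants smaller by a factor $\sqrt2$.

\subsection{Asymptotic Normality}

Here and in Section~\ref{sec:gev}, the pilot satisfies $\Pb(\norm{\hat\theta_n-\theta}>r_n)\le\delta_n$, and $U$ satisfies $B(\theta,r_n)\subseteq U\subseteq\Theta$.

\begin{theorem}\label{thm:m2}
Let $s\ge1$, $\nu\le\bar\nu$ and $V/\nu\le\dk\le n$. Suppose that $\norm{\Dc^sf}_{{\rm Lip}_\rho(U)}\le C_0$, and that $\norm{\Dc^kf(\theta)}_{\rm S}\le C_0$ for $2\le k\le s$. Then
\[
\BE\lesssim_{\bar\nu,s,C_0}\frac{\mu_{3,f}}{\sigma_f^3\sqrt n}+\frac{\sqrt n\,r_n^m}{\sigma_f}
+\frac1{\sigma_f^{2/3}}\Big[\Big(\frac\dk n\Big)^{1\wedge(m-1)}+r_n^{2m-2}\Big]^{1/3}+\delta_n.
\]
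\end{theorem}

\begin{remark}\label{rem:d}
CK leave the dependence on $C_0$ implicit, and assume $\dk\le n$ in the course of their proof. For $\dk>n$ the bound is trivial, provided the constant may depend on an upper bound for $\sigma_f$. Proposition~\ref{prop:transfer} and \eqref{eq:holder} below give an explicit bound for every $\dk$.
\end{remark}

\section{Results for Infinitely Differentiable Functionals}\label{sec:gev}

Fix $\alpha\ge1$ and $R>0$. Suppose that $f$ is Gevrey of order $\alpha$ on $U$:
\[
M:=\sup_{x\in U}\sup_{k\ge0}\frac{\norm{\Dc^kf(x)}_{\rm S}}{R^k(k!)^\alpha}<\infty.
\]
Take $s=\lfloor\log(en)\rfloor$, and assume
\begin{equation}\label{eq:cond}
Rr_n\log^{\alpha-1}(en)\ \vee\ R\log^{\alpha-1/2}(en)\sqrt{V/n}\ \le\ e^{-1}.
\end{equation}
CK have the exponent $\alpha$ in place of $\alpha-1/2$, so their condition implies \eqref{eq:cond}.

\subsection{Moment Bounds}

\begin{theorem}\label{thm:g1}
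Let $\Ec$ be the event that both pilots lie in $B(\theta,r_n)$. Under \eqref{eq:cond},
\begin{align*}
\norm{(\widehat f_s-f(\theta))\ind_\Ec}_{L_2}&\le C2^\alpha MR\Big(\sqrt{\frac\nu n}+\frac{r_n}n\Big),\\
\sqrt N\,\norm{\Rs\ind_\Ec}_{L_2}&\le C2^\alpha MR\Big(R\sqrt{\frac{\nu V}n}+\frac{r_n}{\sqrt n}+\frac{\sqrt\nu\log(en)}n\Big).
\end{align*}
\end{theorem}

This contains CK's Theorem 3.1, because $\log(en)/n\lesssim n^{-3/4}$.

\subsection{Asymptotic Normality}

\begin{theorem}\label{thm:g2}
Under \eqref{eq:cond},
\[
\BE\le C\Big[\frac{\mu_{3,f}}{\sigma_f^3\sqrt n}+\frac{MRr_n}{\sigma_f\sqrt n}
+\Big(\frac{2^\alpha MR^2}{\sigma_f}\Big)^{2/3}\Big(\frac{\nu V}n\Big)^{1/3}\Big]+2\delta_n.
\]
For fixed $P$ and $f$, if \eqref{eq:cond} holds eventually and $\delta_n\to0$, then $\sqrt N(\widehat f_s-f(\theta))$ converges in law to $\mathcal N(0,\sigma_f^2)$. This last statement needs no third moment.
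\end{theorem}

The bound in CK's Theorem 3.2 has one further term, which is not needed.

\section{Applications}\label{sec:appl}

Let $X\in\Real^d$ have a positive definite Gram matrix $\Sigma=\Eb XX^\top$. Put $Z=\Sigma^{-1/2}X$ and $\norm\eta_{\Sigma^{-1}}=|\Sigma^{-1/2}\eta|$. Assume that
\[
\sup_{|u|=1}\norm{u^\top Z}_{L_{q_x}}\le K_x\qquad\text{for some }q_x\ge4,\ K_x\ge1.
\]

\subsection{Precision Matrix Estimation}

Take $W=XX^\top$ and $f(\Sigma)=\eta_1^\top\Sigma^{-1}\eta_2$, with $\eta_1,\eta_2\ne0$. Define
\[
\bar\sigma_\omega=\frac{\sigma_f}{\norm{\eta_1}_{\Sigma^{-1}}\norm{\eta_2}_{\Sigma^{-1}}},\qquad
\bar q_x=q_x\wedge6,\qquad
\Lambda_\omega=\frac{K_x^{\bar q_x}}{(\bar\sigma_\omega\wedge1)^{\bar q_x/2}}.
\]

\begin{theorem}\label{thm:PM}
Suppose that the pilot satisfies $\Pb(\norm{\Sigma^{-1/2}\tilde\Sigma\Sigma^{-1/2}-I}_\op>r_n)\le\delta_n$. Let $r_n\le1/4$ and $16sK_x^4d\le n$.
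\begin{enumerate}
\item For any $s\ge1$,
\[
\BE\le C_s\Lambda_\omega\big[n^{1-\bar q_x/4}+(d/n)^{1/3}+\sqrt n\,r_n^{s+1}+r_n^{2s/3}\big]+2\delta_n.
\]
\item For $s=\lfloor\log(en)\rfloor$,
\[
\BE\le C\Lambda_\omega\big[n^{1-\bar q_x/4}+(d/n)^{1/3}\big]+2\delta_n.
\]
\end{enumerate}
\end{theorem}

CK's Theorem 4.1 asks for $r_n\le1/(2e)$ and $64e^2s^2K_x^4d\le n$, which is more restrictive.

\subsection{Estimation of Linear Regression Functional}

Now let $Y$ denote a real response. Take $W=(XX^\top,XY)$, $\Gamma=\Eb XY$, $\beta=\Sigma^{-1}\Gamma$ and $f(\Sigma,\Gamma)=\eta^\top\beta$, with $\eta\ne0$. Assume that $\varepsilon=Y-X^\top\beta$ satisfies $\norm\varepsilon_{L_{q_\varepsilon}}\le K_\varepsilon$, where $K_\varepsilon\ge1$ and $q_{x\varepsilon}:=(1/q_x+1/q_\varepsilon)^{-1}\ge2$. Define
\[
\bar\sigma_\beta=\frac{\sigma_f}{\norm\eta_{\Sigma^{-1}}},\qquad
\bar q=q_{x\varepsilon}\wedge3,\qquad
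\Lambda_\beta=\Big(\frac{K_xK_\varepsilon}{\bar\sigma_\beta\wedge1}\Big)^{\bar q}.
\]

\begin{theorem}\label{thm:PP}
Suppose that the pilots satisfy
\[
\Pb(\norm{\Sigma^{-1/2}\tilde\Sigma\Sigma^{-1/2}-I}_\op>r_1)\le\delta_1,\qquad
\Pb(\norm{\tilde\Gamma-\tilde\Sigma\beta}_{\Sigma^{-1}}>r_2)\le\delta_2.
\]
\begin{enumerate}
\item For any $s\ge1$,
\begin{align*}
\BE\le{}&C_s\Lambda_\beta\big[n^{1-\bar q/2}+(d/n)^{1/3}+\sqrt n\,r_1^sr_2+(r_1\vee r_2)^{2/3}r_1^{2(s-1)/3}\big]\\
&+C_s\mathsf E_s+2(\delta_1+\delta_2).
\end{align*}
Here $\mathsf E_s=\ind_{s\ge2}\,(K_x^2r_2/\bar\sigma_\beta)^{2/3}(K_x^4d/n)^{(s-1)/3}$, and this term can be deleted when $r_2\le K_\varepsilon/K_x$.
\item For $s=\lfloor\log(en)\rfloor$, if $r_1\le1/4$, $r_2\le1$ and $16sK_x^4d\le n$, then
\[
\BE\le C\Lambda_\beta\big[n^{1-\bar q/2}+(d/n)^{1/3}\big]+2(\delta_1+\delta_2).
\]
\end{enumerate}
\end{theorem}

\begin{remark}\label{rem:reg}
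There are two corrections here to the printed form of CK's Theorem 4.4. First, either of the two pilots can fail, so $\delta_1+\delta_2$ carries a factor $2$, as $\delta_n$ does in their Theorem 4.1. Second, a term of the form $\mathsf E_s$ occurs in their proof of part 1 but not in the statement. It cannot be omitted for unrestricted $r_2$. To see this, take Gaussian $X$, $s=2$, $\tilde\Sigma=\Sigma$ and $\tilde\Gamma=\Gamma+tw$ with $w\neq0$ fixed. By \eqref{eq:taylor} below, the error contains $t$ times a nonzero $U$-statistic, so it diverges as $t\to\infty$. At $r_1=0$ the printed bound does not depend on $t$.
\end{remark}

Suitable pilots exist under the moment assumptions alone.

\begin{corollary}\label{cor}
There are pilots, depending only on the data, with the following property. If $10^6K_x^4d\log(en)\le n$, then part 2 of Theorems~\ref{thm:PM} and~\ref{thm:PP} holds without the terms in $\delta_n,\delta_1,\delta_2$.
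\end{corollary}

This contains the bounds in CK's Corollaries 4.2 and 4.6. Their conditions involve $\log^2(en)$ and imply ours, except when $n$ is below a universal constant, in which case the bounds are trivial.

\begin{remark}\label{rem:clt}
The proofs show that the first term in each bracket can be replaced by $\Delta_n$. Suppose that the moment constants are bounded and the normalized variance is bounded below. Then the estimators of Corollary~\ref{cor} are asymptotically normal whenever $d\log(en)=o(n)$ and $\Delta_n\to0$. The last condition is automatic for a fixed law and fixed directions. It is also automatic for $q_x>4$, respectively $q_{x\varepsilon}>2$.

At the endpoint moments, CK's appeal to the central limit theorem requires Lindeberg's condition if the law changes with $n$. For example, if $d=1$ and $X^2=1-n^{-1/2}+n^{1/2}\,{\rm Bernoulli}(1/n)$, then $\Eb X^4\le2$, but the linear term has a rescaled Poisson limit.
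\end{remark}

\appendix

\section{Proofs of Main Results}

\subsection{Proof of Propositions~\ref{prop:U} and~\ref{prop:transfer}}

By linearity, it is enough to check independence of $x$ for $p(y)=T[y,\dots,y]$, where $T$ is symmetric and $j$-linear with $j\le s$. Draw $W_1^*,\dots,W_j^*$ without replacement from $\Sc_1$, and let $\Eb^*$ average over the draw. Then
\[
\Ub_xp=\sum_{k=0}^j\binom jk\Eb^*T[W_1^*-x,\dots,W_k^*-x,x,\dots,x]=\Eb^*T[W_1^*,\dots,W_j^*],
\]
which is free of $x$.

For a general $p$, now take $x=\theta$. The summands of $\Ub_\theta p$ for distinct sets $I,J$ are orthogonal: integrate out an observation whose index lies in only one of them. The empty set contributes $p(\theta)$. Each of the $\binom nk$ sets of size $k$ contributes a term with second moment $\norm{\Dc^kp(\theta)}_P^2/(n)_k^2$. This proves Proposition~\ref{prop:U}.

Next, condition on $\Sc_2$ and put $x=\hat\theta_{\Sc_2}$. Since $f$ and $p_x$ have the same derivatives at $x$ up to order $s$,
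\[
\widehat f_s(\Sc_1,\Sc_2)-\ell(\bar W_{\Sc_1})=\Ub(p_x-\ell),
\]
where $\bar W_{\Sc_1}$ is the average of $\Sc_1$. This variable has conditional mean $\pm\bs(x)$ and conditional variance $\vs(x)^2/n$. The same holds with the halves exchanged, and $\Rs$ is the average of the two variables. Minkowski's inequality gives both $L_2$ bounds.

It also gives a decomposition $\Rs=\Rs'+\Rs''$ with $|\Rs'|\le\bar\bs$ on $\Ec$ and $\norm{\Rs''\ind_\Ec}_{L_2}\le\bar\vs/\sqrt n$. With $\epsilon=(\bar\vs/\sigma_f)^{2/3}$, Chebyshev's inequality yields
\[
\Pb\big(\sqrt N|\Rs|/\sigma_f>\sqrt N\,\bar\bs/\sigma_f+\epsilon\big)\le2\delta+2\epsilon.
\]
The normal density is at most $1/\sqrt{2\pi}$, so the bound on $\BE$ follows.\qed

\subsection{Proof of Theorems~\ref{thm:m1} and~\ref{thm:m2}}

Let $r=\norm{x-\theta}$, and let $L$ bound the H\"older constant of $\Dc^sf$ on the segment $[x,\theta]$. The map $\Dc^kp_x$ is the Taylor polynomial of $\Dc^kf$ of degree $s-k$. Hence, by Taylor's theorem,
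\[
\norm{\Dc^kp_x(\theta)-\Dc^kf(\theta)}_{\rm S}\le Lr^{m-k}/(s-k)!,\qquad0\le k\le s.
\]
Since $(j+1)(n-j)\ge n$ for $0\le j<n$, we have $k!(n-1)_{k-1}\ge n^{k-1}$. So \eqref{eq:multi} and \eqref{eq:var} give $[p]_n^2\le\nu\sum_{k=1}^s\norm{\Dc^kp(\theta)}_{\rm S}^2(V/n)^{k-1}$. Apply this to $p_\theta-\ell$ and to $p_x-p_\theta$, and use $\sum_j1/j!^2\le e$. The result is
\begin{equation}\label{eq:holder}
\bs(x)\le Lr^m,\qquad
\vs(x)\le\sqrt\nu\sum_{k=2}^s\norm{\Dc^kf(\theta)}_{\rm S}\Big(\frac Vn\Big)^{\frac{k-1}2}+\sqrt{e\nu}\,L\Big(r^2\vee\frac Vn\Big)^{\frac{m-1}2}.
\end{equation}

Proposition~\ref{prop:transfer} now gives the bound on $\Rs$ in Theorem~\ref{thm:m1}. The linear term adds at most $\norm{\Dc f(\theta)}_{\rm S}\sqrt{\nu/N}$. The case $s=0$ is the definition of H\"older continuity.

For Theorem~\ref{thm:m2}, take $\mathcal A=B(\theta,r_n)$. On this ball, \eqref{eq:holder} gives $\bs\le C_0r_n^m$ and $\vs^2\lesssim_{\bar\nu,s,C_0}(\dk/n)^{1\wedge(m-1)}+r_n^{2m-2}$. Apply Proposition~\ref{prop:transfer} and \eqref{eq:BE}.\qed

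\subsection{Proof of Theorems~\ref{thm:g1} and~\ref{thm:g2}}

Fix $x\in B(\theta,r_n)$, and let $c=(1-e^{-1})^{-1}$. The main point is that $p_x$ inherits the Gevrey bound from $f$. Indeed, $(k+j)!\le k!\,s^j$ when $k+j\le s$, and $Rr_ns^{\alpha-1}\le e^{-1}$. So, by \eqref{eq:negbin},
\begin{align*}
\norm{\Dc^kp_x(\theta)}_{\rm S}
&\le\sum_{j=0}^{s-k}MR^{k+j}((k+j)!)^\alpha\frac{r_n^j}{j!}\\
&\le MR^k(k!)^\alpha\sum_{j\ge0}\binom{k+j}k(Rr_ns^{\alpha-1})^j
\le c^{k+1}MR^k(k!)^\alpha.
\end{align*}
For $k\ge2$, the $k$th term of $\vs(x)^2$ in \eqref{eq:var} is therefore at most
\[
a_k=c^{2k+2}M^2R^{2k}(k!)^{2\alpha-1}\nu V^{k-1}/(n-1)_{k-1}.
\]
If $k<s$, then $k\le\log n\le n/e$, and thus $n-k\ge n/c$. By \eqref{eq:cond},
\[
a_{k+1}/a_k\le c^3R^2s^{2\alpha-1}V/n\le c^3e^{-2}<0.54.
\]
These terms thus sum to at most $Ca_2$.

Only the orders $k=0,1$ need a comparison with $f$, and Taylor's theorem provides it. With $\chi=((s+1)!)^{\alpha-1}(Rr_n)^s$, we obtain
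\begin{equation}\label{eq:gev}
\bs(x)\le MRr_n\chi,\qquad
\vs(x)\le(s+1)MR\sqrt\nu\,\chi+C2^\alpha MR^2\sqrt{\nu V/n}.
\end{equation}
Since $(s+1)!\le2s^s$ and $s\ge\log n$, we have $\chi\le2^{\alpha-1}/n$. Proposition~\ref{prop:transfer} gives the second bound of Theorem~\ref{thm:g1}. For the first, add the linear term and use $R\sqrt{V/n}\le1$. For fixed $P$ and $f$, the second bound and the central limit theorem give the limit in Theorem~\ref{thm:g2}.

For the Berry--Esseen bound we may assume $s\ge6$. Otherwise $n<e^5$, and the claim is trivial because $\mu_{3,f}\ge\sigma_f^3$. Then $(s+1)!\le s^{s-1}$, so $\chi\le eRr_n/n\le1/n$. Put $y=MRr_n/(\sigma_f\sqrt n)$. Using $R\sqrt\nu\le1+R^2\sqrt{\nu V}$ and $Rr_n\le1$ in \eqref{eq:gev}, we get
\[
\sqrt n\,\bs(x)/\sigma_f\le y,\qquad
\vs(x)/\sigma_f\lesssim yn^{-1/4}+2^\alpha MR^2\sqrt{\nu V/n}\,/\sigma_f.
\]
Finally, $(yn^{-1/4})^{2/3}\le y+n^{-1/2}$ and $n^{-1/2}\le\mu_{3,f}/(\sigma_f^3\sqrt n)$. Apply Proposition~\ref{prop:transfer} and \eqref{eq:BE}.\qed

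\section{Proofs of Results in Section~\ref{sec:appl}}

\subsection{Random Linear Systems}

Both applications are cases of the following problem. Let $W=(I+\Xi,\zeta)$, where $\Xi\in\Real^{d\times d}$ and $\zeta\in\Real^d$ are centered, so that $\theta=(I,0)$. Suppose that for some $\kappa\ge1$ and $\tau>0$,
\begin{equation}\label{eq:mom}
\norm{v^\top\Xi w}_{L_2}\le\kappa|v||w|,\qquad\norm{v^\top\zeta}_{L_2}\le\tau|v|\qquad(v,w\in\Real^d).
\end{equation}
The functional is $f(A,z)=u^\top A^{-1}z$ with $|u|=1$. Thus $f(\theta)=0$ and $\ell(A,z)=u^\top z$.

\begin{lemma}\label{lem:chain}
Let $C_0,\dots,C_{k-1}$ be fixed matrices. Let $(y_k,\lambda)$ be either $(\zeta_k,\tau)$, or $(\Xi_kw,\kappa|w|)$ for a fixed vector $w$. Then
\[
\norm{u^\top C_0\Xi_1C_1\cdots\Xi_{k-1}C_{k-1}y_k}_{L_2}\le\lambda(\kappa\sqrt d)^{k-1}\prod_{j=0}^{k-1}\norm{C_j}_\op.
\]
\end{lemma}
\begin{proof}
For fixed $v$ we have $\Eb(v^\top y_k)^2\le\lambda^2|v|^2$. Summing \eqref{eq:mom} over an orthonormal basis gives $\Eb|\Xi^\top v|^2\le\kappa^2d|v|^2$. Integrate out $W_k,W_{k-1},\dots,W_1$ in turn.
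\end{proof}

\begin{proposition}\label{prop:lin}
Let $x=(\tilde A,\tilde z)$, with $\norm{\tilde A-I}_\op\le r_1\le1/4$ and $|\tilde z|\le r_2$. Suppose that $16s\kappa^2d\le n$. Put $g=4r_1/3$ and $\gamma^2=g^2+16s\kappa^2d/(9n)$. Then
\[
\bs(x)\le2r_2g^s,\qquad
\vs(x)\le\tau g^s+7\tau\kappa\sqrt{d/n}+2s\kappa r_2\gamma^{s-1}.
\]
\end{proposition}

\begin{proof}
Let $H=\tilde A^{-1}$ and $G=G(A)=I-HA$. We claim that
\begin{equation}\label{eq:taylor}
p_x=p'+p'',\qquad p'(A,z)=\sum_{j=0}^{s-1}u^\top G^jHz,\qquad p''(A,z)=u^\top G^sH\tilde z.
\end{equation}
The right side has degree at most $s$. Since $\sum_{j<s}G^jH=(I-G^s)A^{-1}$, it differs from $f$ by $u^\top G^s(A^{-1}z-H\tilde z)$. This vanishes to order $s+1$ at $x$, which proves the claim.

At $\theta$, the matrix $G$ equals $G_0=H(\tilde A-I)$. We have $\norm H_\op\le4/3$ and $\norm{G_0}_\op\le g\le1/3$. Hence
\[
\bs(x)=|u^\top G_0^sH\tilde z|\le2r_2g^s,\qquad
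\norm{\Dc(p'-\ell)(\theta)}_P=\norm{u^\top G_0^s\zeta}_{L_2}\le\tau g^s.
\]

By the product rule, a $k$th derivative in the directions $\xi_1,\dots,\xi_k$ assigns these directions to distinct affine factors. A chosen factor $G$ becomes $-H\Xi_i$, and a chosen factor $z$ becomes $\zeta_i$. We bound each resulting product by Lemma~\ref{lem:chain}, and add the bounds by Minkowski's inequality.

In $u^\top G^jHz$ the factor $z$ must be chosen, because it vanishes at $\theta$. This leaves $k!\binom j{k-1}$ products. By \eqref{eq:negbin},
\[
\norm{\Dc^kp'(\theta)}_P\le k!\,(4/3)^k\tau(\kappa\sqrt d)^{k-1}\sum_{j\ge k-1}\binom j{k-1}g^{j-k+1}
\le k!\,2^k\tau(\kappa\sqrt d)^{k-1}.
\]
The corresponding terms of \eqref{eq:var} are at most $a_k=k!\,4^k\tau^2(\kappa^2d)^{k-1}/(n-1)_{k-1}$. For $k<s$, we have $a_{k+1}/a_k\le4s\kappa^2d/(n-s)\le4/15$. Also $a_2=32\tau^2\kappa^2d/(n-1)$ and $n\ge16$. Therefore
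\[
[p'-\ell]_n\le\tau g^s+7\tau\kappa\sqrt{d/n}.
\]

In $p''$ there are $(s)_k$ products, so
\[
\norm{\Dc^kp''(\theta)}_P\le(s)_k\,g^{s-k}(4/3)^{k+1}\kappa r_2(\kappa\sqrt d)^{k-1}.
\]
Moreover,
\[
\frac{(s)_k^2}{k!\,(n-1)_{k-1}}=s\binom sk\frac{(s-1)_{k-1}}{(n-1)_{k-1}}\le s^2\binom{s-1}{k-1}\Big(\frac sn\Big)^{k-1}.
\]
The binomial theorem now sums \eqref{eq:var}, and gives $[p'']_n\le(16/9)s\kappa r_2\gamma^{s-1}$. Add the two seminorm bounds.
\end{proof}

We use the proposition in two forms. For any $s\ge1$, it gives $\bs\lesssim_sr_1^sr_2$ and
\begin{equation}\label{eq:fixed}
\vs\lesssim_s\tau\kappa\sqrt{d/n}+(\tau r_1+\kappa r_2)r_1^{s-1}+\ind_{s\ge2}\,\kappa r_2(\kappa^2d/n)^{(s-1)/2}.
\end{equation}
For $s=\lfloor\log(en)\rfloor$, we have $g^s\le1/n$. Also $s\gamma^{s-1}\lesssim n^{-1/2}$, because $\gamma^2\le2/9<1/e$. So
\begin{equation}\label{eq:log}
\bs\le2r_2/n,\qquad\vs\lesssim\tau\kappa\sqrt{d/n}+\kappa r_2/\sqrt n.
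\end{equation}

\subsection{Proof of Theorems~\ref{thm:PM} and~\ref{thm:PP}}

By the chain rule, the estimator commutes with affine changes of variables. Scale the directions so that $u=\Sigma^{-1/2}\eta_1$ and $v=\Sigma^{-1/2}\eta_2$, or $u=\Sigma^{-1/2}\eta$, are unit vectors. Then $\sigma_f$ equals $\bar\sigma_\omega$ or $\bar\sigma_\beta$. In both problems we will have $\Xi=ZZ^\top-I$, so \eqref{eq:mom} holds with $\kappa=K_x^2$ by Cauchy--Schwarz.

\paragraph{Precision matrix.}
Map a matrix $S$ to $A=\Sigma^{-1/2}S\Sigma^{-1/2}$ and $z=(I-A)v$. Then
\[
\eta_1^\top S^{-1}\eta_2-\eta_1^\top\Sigma^{-1}\eta_2=u^\top A^{-1}z.
\]
Here $\zeta=-\Xi v$, $\tau=K_x^2$ and $r_1=r_2=r_n$. Since $\norm{u^\top\zeta}_{L_{\bar q_x/2}}\le2K_x^2$, inequality \eqref{eq:BE} gives $\Delta_n\lesssim\Lambda_\omega n^{1-\bar q_x/4}$.

In part 1, \eqref{eq:fixed} gives $\bs\lesssim_sr_n^{s+1}$ and $\vs\lesssim_sK_x^4\sqrt{d/n}+K_x^2r_n^s$. In part 2, \eqref{eq:log} gives $\bs\le1/n$ and $\vs\lesssim K_x^4\sqrt{d/n}$. Apply Proposition~\ref{prop:transfer}. The factors $\sigma_f^{-1}$ and $K_x^{8/3}\sigma_f^{-2/3}$ are at most $\Lambda_\omega$, because $\bar q_x\ge4$.

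\paragraph{Regression.}
Map a pair $(S,\Gamma')$ to $A=\Sigma^{-1/2}S\Sigma^{-1/2}$ and $z=\Sigma^{-1/2}(\Gamma'-S\beta)$. Then
\[
\eta^\top S^{-1}\Gamma'-\eta^\top\beta=u^\top A^{-1}z.
\]
Here $\zeta=Z\varepsilon$. H\"older's inequality gives $\norm{w^\top\zeta}_{L_{\bar q}}\le\tau:=K_xK_\varepsilon$ for all unit $w$. Hence \eqref{eq:mom} holds, and $\Delta_n\lesssim\Lambda_\beta n^{1-\bar q/2}$.

In part 1 we may assume $r_1\le1/4$ and $16sK_x^4d\le n$. Otherwise $r_1^{2s/3}$ or $\Lambda_\beta(d/n)^{1/3}$ exceeds a positive constant depending only on $s$, and the claim is trivial. Now apply Proposition~\ref{prop:transfer} with $\delta=\delta_1+\delta_2$, using \eqref{eq:fixed} for part 1 and \eqref{eq:log} for part 2. Since $\bar q\ge2$, both $\sigma_f^{-1}$ and $(\tau\kappa/\sigma_f)^{2/3}=K_x^2K_\varepsilon^{2/3}\sigma_f^{-2/3}$ are at most $\Lambda_\beta$.

The last term of \eqref{eq:fixed} produces $\mathsf E_s$. When $r_2\le K_\varepsilon/K_x$, that term is at most $\tau\kappa\sqrt{d/n}$, so it can be deleted.\qed

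\subsection{Proof of Corollary~\ref{cor}}

Form $J=\lceil64d\log(en)\rceil$ disjoint blocks of size $h=\lfloor n/J\rfloor$. The hypothesis gives $h\ge12800K_x^4$. Let $Q(w)$ be the lower median of the block averages of $(w^\top X_i)^2$. Fix an enumeration of the symmetric rational matrices. Let $\tilde\Sigma$ be the first one satisfying
\[
|w^\top\tilde\Sigma w-Q(w)|\le Q(w)/10\qquad\text{for all }w,
\]
and let $\tilde\Sigma=I$ if there is none. This rule is measurable, since $Q$ is continuous.

Let $S_j$ be the average of $Z_iZ_i^\top$ over block $j$. For a unit vector $w$, call the block \emph{bad} if $|w^\top S_jw-1|>1/40$ or ${\rm tr}\,S_j>8d$. By the Chebyshev and Markov inequalities, this has probability at most $1/4$. By Hoeffding's inequality, at least half of the blocks are bad with probability at most $e^{-J/8}$.

The unit sphere has a $1/(640d)$-net with at most $(1281d)^d$ points, and $(1281d)^de^{-J/8}\le1/n$. For a block that is not bad at a net point, moving $w$ from that point by at most $1/(640d)$ changes $w^\top S_jw$ by at most $1/40$. So, with probability at least $1-1/n$, every unit $w$ satisfies $|w^\top S_jw-1|\le1/20$ for more than half of the blocks.

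On this event, $|Q(w)-w^\top\Sigma w|\le w^\top\Sigma w/20$ for all $w$. Hence any rational matrix close enough to $\Sigma$ is admissible, and every admissible matrix satisfies
\[
\norm{\Sigma^{-1/2}\tilde\Sigma\Sigma^{-1/2}-I}_\op\le1.1\cdot1.05-1<1/4.
\]
Thus Theorem~\ref{thm:PM} applies with $\delta_n=1/n\le(d/n)^{1/3}$.

For regression, follow CK in taking $\tilde\Gamma=\tilde\Sigma\hat\beta$, where $\hat\beta$ is the least squares estimate from the same half of the sample. The blocks cover at least $n/2$ observations, so on the same event $n^{-1}\sum_iZ_iZ_i^\top\succeq I/5$. Therefore
\[
\norm{\tilde\Gamma-\tilde\Sigma\beta}_{\Sigma^{-1}}\le\frac54\,|\Sigma^{1/2}(\hat\beta-\beta)|\le\frac{25}4\Big|\frac1n\sum_{i=1}^nZ_i\varepsilon_i\Big|.
\]
By Chebyshev's inequality, the right side exceeds $1$ with probability at most $40K_x^2K_\varepsilon^2d/n$. So Theorem~\ref{thm:PP} applies with $r_1=1/4$, $r_2=1$ and $\delta_1+\delta_2\lesssim\Lambda_\beta(d/n)^{1/3}$.\qed

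\end{document}
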